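\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
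\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Family}{\mathscr{F}}

\title{Trivectors and the average size of the 3-Selmer group\\ of a pointed genus-2 curve over a global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

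\begin{document}
\maketitle

\begin{abstract}
Over every global field, the 3-Selmer groups of the Jacobians of genus-2 curves with a marked Weierstrass point have average size 4, with a power-saving error term. This extends a theorem of Romano and Thorne over $\bbQ$. No characteristic is excluded. In characteristic 3, where the Selmer group is defined by flat cohomology, we deduce that 100\% of these curves have exactly one rational point.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Fix a global field $K$, of any characteristic. We study odd genus-2 curves over $K$, that is, pairs $(C,\infty)$ formed by a smooth projective geometrically connected curve of genus 2 and a rational Weierstrass point. Each has an equation
\begin{equation}\label{eq_curve}
C_c:\ y^2+(a_1x^2+a_3x+a_5)y=x^5+a_2x^4+a_4x^3+a_6x^2+a_8x+a_{10},
\end{equation}
where $c=(a_i)$. We abbreviate this to $y^2+hy=f$, and call it \emph{short} if $a_1=a_2=a_3=a_5=0$.

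If $K$ is a function field, the height $\Ht(C,\infty)$ is the norm of the minimal discriminant divisor, the minimum at each place being taken over integral equations (\ref{eq_curve}). If $K$ is a number field, choose a short equation, let $\mathfrak a$ be the smallest fractional ideal with $a_i\in\mathfrak a^i$ for all $i$, and put
\[ \Ht(C,\infty)=(\Nm\mathfrak a)^{-40}\prod_{w\mid\infty}\max_i|a_i|_w^{40/i}. \]
This does not depend on the equation, and for $K=\bbQ$ it is the height used in \cite{RT}. Let $\Family(X)$ be the finite set of isomorphism classes of odd genus-2 curves over $K$ of height less than $X$. For the Jacobian $J$ of such a curve, put
\[ \Sel_3(J)=\ker\Big(H^1_{\mathrm{fppf}}(K,J[3])\to\prod_w H^1(K_w,J)\Big). \]
Set $d=[K:\bbQ]$ for a number field, and $d=1$ for a function field.

\begin{theorem}\label{thm_main}
Let $K$ be any global field. There is $\delta>0$, depending only on $d$, such that as $X\to\infty$ we have $|\Family(X)|\asymp X^{7/10}$ and
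\[ \frac{\sum_{(C,\infty)\in\Family(X)}|\Sel_3(J)|}{|\Family(X)|}=4+O_K(X^{-\delta}). \]
\end{theorem}

(One may impose finitely many congruence conditions, and the non-zero Selmer elements are locally equidistributed. See Remark \ref{rmk_general}.) Since $6r-3\le 3^r$ for integers $r\ge0$, the limit superior of the average rank of $J(K)$ is at most $7/6$.

In characteristic 3 the local groups $J(K_w)/3J(K_w)$ are infinite, and equidistribution in them is strong enough to determine the rational points of almost every curve.

\begin{theorem}\label{thm_points}
Let $K$ be any global field of characteristic 3. Then
\[ \lim_{X\to\infty}\frac{|\{(C,\infty)\in\Family(X): C(K)=\{\infty\}\}|}{|\Family(X)|}=1. \]
\end{theorem}

\subsection{Context and method of proof}

Romano and Thorne \cite{RT} proved Theorem \ref{thm_main} for $K=\bbQ$ with error $o(1)$, using the representation of $G=\SL_9/\mu_3$ on trivectors that comes from a grading of $E_8$. The value 4 agrees with the model of Poonen and Rains \cite{PR}. Over other global fields, the closest work is that of Bhargava, Shankar and Wang \cite{BSW}. They bound the average size of the 2-Selmer group of odd hyperelliptic Jacobians above by 3 in characteristic not 2, which bounds the average rank by $3/2$. To our knowledge, the average in Theorem \ref{thm_main} was not known for any $K\ne\bbQ$, and the error term is new even for $\bbQ$.

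Theorem \ref{thm_points} is the analogue, for genus 2 and characteristic 3, of a statement expected over $\bbQ$ by Bhargava and Gross \cite{BG}. Over $\bbQ$, a positive proportion is obtained in \cite{RT} by the method of Poonen and Stoll \cite{PS}.

We follow the strategy of \cite{RT}, which is to parametrize Selmer elements by integral orbits and count these by Bhargava's averaging method \cite{BS}. We use that method in adelic form, as in \cite{Poo}. There are three obstacles.

First, the parametrization in \cite{RT} is available only after inverting an unspecified integer. Rains and Sam \cite{RS}, and recently Fisher and Radi\v{c}evi\'c \cite{FR}, describe the orbits over arbitrary fields. We turn their description into an isomorphism of stacks over $\bbZ$. The purity argument of \cite[\S5]{RT} can then be adapted to give integral representatives at every place. (Over $\bbQ$, a minimisation theorem up to powers of 3 is proved in \cite{FR}.)

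Second, in characteristic 3 the stabilizers are not smooth and the local orbits are not open, so local masses cannot be computed orbit by orbit. We integrate over the universal 3-covering instead. This gives one formula for all places.

Third, a power saving requires polynomial control of the moduli of the local weights, and a tail estimate. For the latter we use the geometric sieve of Ekedahl and Bhargava \cite{Bha}, together with a characteristic-free form of the change of lattice in \cite[\S6.2]{RT}. Reducible orbits are removed by a small sieve, an idea of Shankar and Tsimerman \cite{ST}.

We take two results from \cite{RT}: a rigidity statement over $\bbC[[s]]$, and the combinatorial analysis of the cusp over $\bbQ$. Both are shown to imply their analogues in every characteristic. Theorem \ref{thm_points} combines equidistribution, used as in \cite{PS}, with a version in families of the differential argument of Buium and Voloch \cite{BV}. We do not make $\delta$ explicit. The method gives no information on higher moments, or on curves without a rational Weierstrass point.

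\subsection{Organization of this paper}

Section \ref{sec_trivectors} relates trivectors to 3-coverings over $\bbZ$ and proves the mass formula. Section \ref{sec_integral} treats integral orbits and local weights. The counting is done in \S\ref{sec_counting}, and the two theorems are deduced in \S\ref{sec_main}.

\subsection{Notation}

Torsors are taken in the fppf topology. We write $\bbA$ for the ad\`eles of $K$ and $|\cdot|$ for the id\`ele norm. A non-archimedean place $\p$ has completed local ring $\cO_\p$ and residue field $k_\p$ of order $\Nm\p$. We put $\Oh=\prod_\p\cO_\p$. The product of the archimedean completions is $K_\infty$; for function fields, all archimedean data are to be ignored.

We fix additive Haar measures on the completions such that $\cO_\p$ has volume 1 for almost all $\p$ and $\bbA/K$ has volume 1. A nowhere vanishing top form on a smooth scheme then defines local measures. For a group or affine space $E$ over $\bbZ$, we use a generator $\omega_E$ of the invariant top forms. The resulting adelic measures are the Tamagawa measures.

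\section{Trivectors and 3-coverings}\label{sec_trivectors}

\subsection{Weierstrass equations}

Let $A$ be the affine 8-space over $\bbZ$ of equations (\ref{eq_curve}). The group $\bbG_m$ acts by $a_i\mapsto t^ia_i$. The substitutions
\[ (x,y)\mapsto(x+r,\,y+s(x)),\qquad \deg s\le2, \]
form a split unipotent group $U$, whose coordinates have weights $2,1,3,5$. Thus $\omega_A$ has weight 39 and $\omega_U$ has weight 11. Put $H=U\rtimes\bbG_m$.

The discriminant $\disc(c)=2^8\disc(f+h^2/4)\in\bbZ[A]$ has weight 40, and its non-vanishing locus $A^s$ parametrizes the smooth curves. It is geometrically irreducible in every characteristic. Indeed, its zero locus is the image of an affine-space bundle over the $(x,y)$-plane, and it has a simple zero. (In characteristic 2, use $y^2+xy=x^5+a$, of discriminant $27a+2^85^5a^4$.) We write $\cC\to A$ for the projective curve and $\cJ\to A^s$ for the Jacobian. The theta divisor $\Theta$ is the image of $P\mapsto[P-\infty]$.

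The moduli stack of odd genus-2 curves is $\cM=[A^s/H]$. Put $\cB=[A/U]$ and $\cB^s=[A^s/U]$, so that $\cB^s\to\cM$ is a $\bbG_m$-torsor. We call the points of $\cB^s$ \emph{framed curves}. Over $\bbZ[1/10]$, $\cB$ is the affine 4-space $B$ of short equations. For any ring $R$, every object of $\cB(R)$ comes from $A(R)$.

\begin{lemma}\label{lem_U}
The action map $U\times A\to A\times A$ is finite. In particular, over the fraction field of a discrete valuation ring $R$, an element of $U$ that relates two points of $A(R)$ lies in $U(R)$.
\end{lemma}
\begin{proof}
All weights are positive, so it suffices to show that the fibre over the origin has one geometric point. Such a point satisfies $2s=0$ and $s^2=(x+r)^5-x^5$. In characteristic not 2 we get $s=0$, then $r=0$. In characteristic 2 the coefficient of $x$ gives $r=0$, then $s=0$.
\end{proof}

\subsection{An isomorphism of stacks}

Let $W=\bbZ^9$, with basis $e_i$ and dual basis $e_i^*$. Let $V=\wedge^3W$, and write $[ijk]=e_i\wedge e_j\wedge e_k$ and $[ij]=e_i\wedge e_j$. The group $\Gh=\GL_9/\mu_3$ acts on $V$, and $G=\SL_9/\mu_3$ is the kernel of $\det:\Gh\to\bbG_m$. The determinant of $g$ on $V$ is $\det(g)^{28}$. The kernel of $\Gh\to\PGL_9$ is the group of scalars $z$ on $V$, and $\det z=z^3$.

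View $v\in V$ as an alternating trilinear form on $W^\vee$. The $6\times6$ Pfaffians of $v(x,\cdot,\cdot)$ define a subscheme $X_v\subset\bbP^8$, and these form a family $\cX\to V$. Following \cite[Proposition 2.1]{RS}, with a change of signs, put
\begin{align*}
\gamma_c={}&[267]+[258]+[348]+[169]+[357]+[249]+[178]+[456]\\
&-a_1[257]+a_2[247]-a_3[148]-a_4[147]+a_5[235]-a_6[145]+a_8[134]-a_{10}[123].
\end{align*}
The cocharacter $\tau(t)=\mathrm{diag}(t^5,t^3,t^2,t,1,t^{-1},t^{-2},t^{-3},t^{-4})$ has determinant $t$ and sends $\gamma_c$ to $\gamma_{t\cdot c}$.

We need the following known facts. For the first part see \cite[\S\S2--3]{RS}; for the second see \cite[Theorems 2.3, 2.7, 2.8 and Corollary 2.10]{FR}, which build on \cite{RS}.

\begin{proposition}\label{prop_known}
There is a primitive $G$-invariant polynomial $\Delta\in\bbZ[V]$ of degree 120 such that the following hold over every algebraically closed field.
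\begin{enumerate}
\item We have $\Delta(v)=0$ if and only if $v(L,L,\cdot)=0$ for some 3-dimensional $L\subset W^\vee$, if and only if $X_v$ is not a smooth surface. Moreover $\Delta(\gamma_c)\ne0$ if and only if $C_c$ is smooth.
\item If $\Delta(v)\ne0$, then $X_v$ is a torsor under the Jacobian of an odd genus-2 curve. It is embedded by the complete linear system of a translate of $3\Theta$, and for $P,P'\in X_v$ we have $v(P,P',\cdot)=0$ if and only if $P-P'\in\Theta$. The embedded torsor and this last property determine $v$ up to a scalar.
\end{enumerate}
\end{proposition}

(One polynomial serves in all characteristics because the pairs $(v,L)$ in part 1 form an irreducible scheme $\cE$, projective over $V$.) Comparing weights gives $\Delta(\gamma_c)=\pm\disc(c)$. Hence $\Delta$ too is geometrically irreducible in every characteristic. We write $V^s$ for the locus $\Delta\neq0$, and call its points \emph{stable}.

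If $v(x,\cdot,\cdot)$ has rank less than 4, the tangent space $T_xX_v$ has dimension 8. If it has rank 4 and kernel $\Pi$, then near $(v,x)$ the scheme $\cX$ is cut out by six entries of a Schur complement, and $T_xX_v$ is the kernel of
\begin{equation}\label{eq_tangent}
W^\vee/x\to\wedge^2(\Pi/x)^\vee,\qquad x'\mapsto v(x',\cdot,\cdot)|_\Pi
\end{equation}
(cf.\ \cite[Lemma 3.3]{FR}). So $\cX\to V$ is smooth wherever the rank is 4 and (\ref{eq_tangent}) is surjective. In particular it is smooth over $V^s$.

\begin{theorem}\label{thm_stack}
Over $\bbZ$, the stack $[V^s/\Gh]$ is isomorphic to the classifying stack of $\cJ[3]$ over $\cM$, and $[V^s/G]$ to that of $\cJ[3]$ over $\cB^s$.

Thus $v\in V^s$ determines a framed curve $\pi(v)$, with Jacobian $J$, and a $J[3]$-torsor $\cT_v$. The surface $X_v$ is the twist of $J$ by $\cT_v$. We have $\pi(gv)=\det(g)\cdot\pi(v)$, and $\gamma_c$ corresponds to $c$ with the trivial torsor.
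\end{theorem}
\begin{proof}
The point $o=e_9^*$ lies on $X_{\gamma_c}$, since $\gamma_c(o,\cdot,\cdot)=[16]+[24]$. So the $X_{\gamma_c}$ form an abelian scheme over $A^s$, with origin $o$. The map
\[ (x,y)\mapsto P=(0:0:1:0:x:0:x^2:-y:x^3) \]
embeds $C_c$ in $\bbP^8$, sends $\infty$ to $o$, and satisfies $\gamma_c(o,P,\cdot)=0$. On substituting $e_4=x^2e_1+xe_2$ and $e_5=ye_1-a_1xe_2+xe_3$, the 2-form $\gamma_c(P,\cdot,\cdot)$ becomes $(y^2+hy-f)[12]=0$. It therefore has rank at most 4, so $C_c\subset X_{\gamma_c}$. By Proposition \ref{prop_known}(2), this curve is the theta divisor in every geometric fibre, and the inclusion identifies the abelian scheme with $\cJ$.

The total space of $\cC-\infty$ is an affine space, as one sees by solving for $a_{10}$. Hence $\cJ(\bbQ(A))=0$. The hyperplane class is therefore $3\Theta$ at the generic point, and so in every fibre.

The classifying stack over $\cM$ is presented by the groupoid on $A^s$ with scheme of arrows $H\times\cJ[3]$. An arrow acts by a map $J_c\to J_{c'}$, composed of a translation and an isomorphism of pointed curves. This map preserves the class of $3\Theta$, so it extends uniquely to an element of $\PGL_9$. By the uniqueness in Proposition \ref{prop_known}(2), that element sends $[\gamma_c]$ to $[\gamma_{c'}]$ at all geometric points. It does so identically, because $H\times\cJ[3]$ is flat over $\bbZ$ with reduced generic fibre. It then has a unique lift $g\in\Gh$ with $g\gamma_c=\gamma_{c'}$. We obtain a morphism $\Psi$ from the classifying stack to $[V^s/\Gh]$.

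An arrow is determined by its action on the Jacobian, so $\Psi$ is representable. It is separated, because its source has finite diagonal. It is an equivalence on points over any algebraically closed field. Indeed, essential surjectivity follows from Proposition \ref{prop_known}(2). For fullness, an element carrying $\gamma_c$ to $\gamma_{c'}$ induces a map $J_c\to J_{c'}$ whose linear part preserves $\Theta$, and whose translation part preserves the class of $3\Theta$.

The pullback of $\Psi$ to $V^s$ is thus a separated bijective morphism from an algebraic space smooth over $\bbZ$. It is birational, as the generic point has characteristic 0. By Zariski's main theorem it is an isomorphism.

Finally, let $t$ be the $\bbG_m$-component of an arrow. Since $\Delta(gv)=\det(g)^{40}\Delta(v)$, the ratio $\det(g)/t$ lies in $\mu_{40}$. It is trivial on the connected group $H$ and on $\cJ[3]$, so $\det g=t$. The statement for $G$ follows by pulling back the corresponding $\bbG_m$-torsors.
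\end{proof}

Let $\cW$ be the scheme of tuples consisting of $v\in V^s$, $x\in X_v$, $c\in A^s$ and an isomorphism $\pi(v)\cong c$. It is a $U$-torsor over $\cX|_{V^s}$, hence smooth over $V^s$. Multiplication by 3 gives $[\cW/G]=[\cJ/\cJ[3]]\cong\cJ$, so $\cW$ is also a $G$-torsor over $\cJ$.

\begin{corollary}\label{cor_orbits}
Let $k$ be a field and $c\in A^s(k)$. The Kummer class of any $P\in J_c(k)$ comes from an orbit $\eta_c(P)\in G(k)\backslash V^s(k)$. If $k=K$, every element of $\Sel_3(J_c)$ comes from an orbit.
\end{corollary}
\begin{proof}
A class in $H^1(k,J_c[3])$ gives a $k$-point of $[V^s/G]$, and we must show that its $G$-torsor is trivial. The map $H^1(k,G)\to H^2(k,\mu_3)\subset\mathrm{Br}(k)$ has trivial kernel. The image of our torsor is the class of a Severi--Brauer variety containing the corresponding twist of $J_c$. This vanishes for a Kummer class, as the twist has a point. For a Selmer class it vanishes everywhere locally, hence globally.
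\end{proof}

\subsection{Measures}

We have $\Pic G\cong\bbZ/3\bbZ$, and we have just seen that an everywhere locally trivial $G$-torsor is trivial. The formula for Tamagawa numbers (\cite{Ono} for number fields; \cite[Theorem 6.1]{BD} and \cite{Ros} for function fields) gives
\begin{equation}\label{eq_tamagawa}
\vol(G(K)\backslash G(\bbA))=3.
\end{equation}
Now let $k$ be a local field. For measurable functions $\phi\ge0$ on $V^s(k)$ and $\psi\ge0$ on $A^s(k)$, put $\phi^G(v)=\int_{G(k)}\phi(gv)\,dg$ and $\psi^U(c)=\int_{U(k)}\psi(uc)\,du$.

\begin{proposition}\label{prop_mass}
With $dP$ the Haar probability measure on $J_c(k)$, we have
\[ \int_{\{v\in V^s(k):\,X_v(k)\ne\emptyset\}}\phi(v)\,\psi^U(\pi(v))\,dv=\int_{A^s(k)}\psi(c)\int_{J_c(k)}\phi^G(\eta_c(P))\,dP\,dc. \]
\end{proposition}
\begin{proof}
The differentials $dx/(2y+h)$ and $x\,dx/(2y+h)$ give a nowhere vanishing invariant relative 2-form $\omega_J$ on $\cJ$, and so on each of its torsors. The two descriptions of $\cW$ give two nowhere vanishing top forms over $\bbZ$:
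\[ \omega_J\wedge\omega_U\wedge\omega_V\qquad\text{and}\qquad\omega_G\wedge\omega_J\wedge\omega_A. \]
Their ratio is a $G$-invariant unit. It descends to $\cJ$, then to $A^s$, so it equals $\pm\disc^n$. Let $\bbG_m$ act on $\cW$ through $\tau$. The ratio has weight $11+28-39=0$, so $n=0$.

Now integrate $\phi(v)\psi(c)/\vol(J_c(k),\omega_J)$ over $\cW(k)$ in two ways, using the smooth morphisms to $V^s$ and to $\cJ$. For the first, $X_v(k)$ is empty or has the same volume as $J_c(k)$. For the second, every fibre has a $k$-point by Corollary \ref{cor_orbits}.
\end{proof}

\section{Integral orbit representatives}\label{sec_integral}

\subsection{The case of square-free discriminant}

Let $T\subset G$ be the diagonal torus.

\begin{lemma}\label{lem_rigid}
Let $R$ be any discrete valuation ring, with fraction field $k$. Suppose that $v\in V(R)$ has $\ord\Delta(v)\le1$, and that $gv\in V(R)$ with $g\in G(k)$. Then $g\in G(R)$.
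\end{lemma}
\begin{proof}
For $R=\bbC[[s]]$ this is \cite[Proposition 5.4(1),(2)]{RT}. Let $\lambda\ne0$ be a cocharacter of $T$, and write $u=\sum u_n$ for the weight decomposition of $u\in V$. Both
\[ u(s)=\sum_{n\ge0}u_n+\sum_{n<0}s^{-n}u_n \]
and $\lambda(s)u(s)$ are polynomial in $s$. So $s^2$ divides $\Delta(u(s))$ for all $u\in V(\bbC)$, and therefore divides it in $\bbZ[V][s]$.

In general we may take $R$ complete, with uniformizer $\varpi$. If $g\notin G(R)$, the Cartan decomposition reduces us to $g=\lambda(\varpi)$ with $\lambda\neq0$. Then $v=u(\varpi)$ for some $u\in V(R)$, so $\ord\Delta(v)\ge2$.
\end{proof}

The next proposition supplies the local input for the sieve.

\begin{proposition}\label{prop_generic}
There is a closed $G$-stable subscheme $Z\subset\{\Delta=0\}$, defined over the prime ring of $K$, such that $Z_K$ has codimension at least 2 in $V_K$ and the following hold for almost all $\p$. Let $Z_\p$ be the set of $v\in V(\cO_\p)$ that reduce into $Z$, and let $Z_\p'=Z_\p\cup\{v\in V(\cO_\p):\ord_\p\Delta(v)\ge2\}$.
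\begin{enumerate}
\item Each $v\in V(\cO_\p)-Z'_\p$ lies in $\eta_c(P)$ for some $c\in A(\cO_\p)$ and $P\in J_c(K_\p)$.
\item We have $(1_{Z'_\p})^G\ll(1_{Z_\p})^G$ on $V^s(K_\p)$, and $\vol(Z'_\p)\ll\Nm\p^{-2}$, uniformly in $\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct $Z$ over the prime field, and spread out if the characteristic is 0.

\emph{Step 1: the differential of $\Delta$.} Let $\lambda$ be the cocharacter of $T$ with weight $-2/3$ on $e_1,e_2,e_3$ and $1/3$ on the other $e_i$. Its weights on $\frg=\mathrm{Lie}\,G$ are $0,\pm1$. The weight space $V_n$ is spanned by the monomials with $1-n$ indices at most 3, so $V_1,V_0,V_{-1},V_{-2}$ have ranks $20,45,18,1$. Let $G_{\ge0}$ and $G_{\le0}$ be the associated parabolic subgroups. The scheme of pairs $(v,L)$ is $\cE=G\times^{G_{\ge0}}V_{\ge0}$, of relative dimension 83; the subspace $V_{\geq 0}$ corresponds to $L=\langle e_1^*,e_2^*,e_3^*\rangle$.

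In characteristic 0, the surjection $\cE\to\{\Delta=0\}$ is generically \'etale. At $v\in V_{\ge0}$ its differential lands in $V_{\ge-1}$, which has dimension 83. Hence
\begin{equation}\label{eq_dDelta}
d\Delta(v)\text{ vanishes on }V_{\ge-1}\qquad(v\in V_{\ge0}).
\end{equation}
This is a polynomial identity, so it holds over $\bbZ$. It shows that at a smooth point $v$ of $\{\Delta=0\}$, the form $d\Delta(v)$ spans $\wedge^3L$. In particular $L$ is unique, and is defined over the same field as $v$.

\emph{Step 2: general pairs.} For $(v,L)\in\cE$ and $s\in L$, the form $\omega_s=v(s,\cdot,\cdot)$ descends to $\overline W=W^\vee/L$. Put
\[ \Sigma=\{(s,q)\in\bbP(L)\times\bbP(\overline W):\omega_s(q,\cdot)=0\},\qquad N_q=\{q'\in\overline W:\omega_{s'}(q,q')=0\text{ for all }s'\in L\}. \]
On $\Sigma$ we have $\dim N_q\geq 4$. Suppose that $\dim N_q=4$ and that $L\to\wedge^2(N_q/q)^\vee$ is bijective. Then $q$ has a unique lift $x\in W^\vee$ such that $v(x,\cdot,\cdot)$ vanishes on the preimage of $N_q$. This preimage has dimension 7, so $x\in X_v$. Let $\Sigma^\circ\subset\Sigma$ be the open subset where these conditions hold, $v(x,\cdot,\cdot)$ has rank 4, and (\ref{eq_tangent}) is surjective. We claim that a general pair has the following properties.
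\begin{enumerate}
\item[(a)] The hypersurface $\{\Delta=0\}$ is smooth at $v$.
\item[(b)] The scheme $\Sigma$ is geometrically integral and $\Sigma^\circ$ is non-empty.
\item[(c)] In coordinates where $v\in V_{\ge0}$, the map $\frg_1\to V_1$, $\xi\mapsto\xi v_0$, is injective.
\end{enumerate}
Property (a) holds because $\Delta$ is reduced. For the others we use $v=\gamma_0$. The forms $\omega_i=\omega_{e_i^*}$ are then
\[ \omega_1=[69]+[78],\qquad\omega_2=[67]+[58]+[49],\qquad\omega_3=[48]+[57]. \]
The Pfaffian of $\sum s_i\omega_i$ is $\pm s_2^3\pm s_1s_3^2$, which is geometrically irreducible. Also, forms of rank at most 2 have codimension 6. So for a general pair, $\Sigma$ is a $\bbP^1$-bundle over a geometrically integral cubic.

The triples $(v,s,q)$, with $v\in V_{\ge0}$ and $(s,q)\in\Sigma$, form a vector bundle over $\bbP(L)\times\bbP(\overline W)$. To finish (b) it therefore suffices to exhibit one point of one $\Sigma^\circ$. Take $(\gamma_0,e_3^*,e_9^*)$. Here $N_q=\langle e_5^*,e_7^*,e_8^*,e_9^*\rangle$, the $\omega_i$ restrict to $[78],[58],[57]$, and $x=o$. The map (\ref{eq_tangent}) sends $e_1^*,e_2^*,e_3^*,e_4^*,e_5^*,e_7^*$ to $[78],[58],[57],[38],[37],[35]$, up to sign.

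The map in (c) sends $\ell_1,\ell_2,\ell_3\in\langle e_4,\dots,e_9\rangle$ to $\sum\ell_i\wedge\omega_i$. For $\gamma_0$, the coefficients of
\begin{gather*}
[457],[467],[458],[459],[468],[568],[469],[478],[569],\\
[479],[578],[579],[489],[678],[589],[679],[689],[789],
\end{gather*}
in this order, form a triangular system in the 18 unknowns with diagonal entries $\pm1$. This proves the claim.

We put into $Z$ the closure of the image of the pairs that fail (a), (b) or (c). We also put in the closed set $G\cdot V_{\le0}$, which has dimension at most $18+64=82$.

\emph{Step 3: integral equations.} Over $\bbQ$, restriction to the $\gamma_c$ embeds $\bbQ[V]^G$ in $\bbQ[B]$. Both are polynomial rings on generators of degrees $12,18,24,30$, where $a_i$ has degree $3i$ (see \cite[\S2.2]{RS}), so they are equal. Since $\Delta$ is primitive, $\pi$ extends to a morphism $V\to B$ over $\bbZ[1/10]$. Thus, unless $K$ has characteristic 2 or 5, for almost all $\p$ every stable $v\in V(\cO_\p)$ has an integral equation.

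In characteristic 2 or 5, let $c_0$ be the singular equation $y^2+xy=x^5$. An element $(r,s)$ of $\mathrm{Lie}\,U$ fixing it satisfies $2s+r=0$ and $xs=5rx^4$, so it is zero. Hence there is a smooth 4-dimensional $A'\subset A$ through $c_0$ that is \'etale over $\cB$.

As $\cJ[3]$ is \'etale, so is the section $\cB^s\to[V^s/G]$ given by $\gamma_c$. It pulls $\omega_V/\omega_G$ back to $\omega_A/\omega_U$ times a unit of weight 0, which must be a non-zero constant. By continuity, the map $G\times A'\to V$, $(g,c)\mapsto g\gamma_c$, is \'etale everywhere. Its image is open and meets the irreducible hypersurface $\{\Delta=0\}$. We add to $Z$ the part of this hypersurface that it misses.

Suppose that $v\in V(\cO_\p)-Z_\p$ is stable. If $\Delta(v)$ is a unit then $\pi(v)\in\cB^s(\cO_\p)$. Otherwise $v=g\gamma_c$ with $g,c$ integral over an unramified extension. So $\pi(v)$ extends to an integral point of $\cB$ there. By Lemma \ref{lem_U} this extension is unique up to unique isomorphism, so it descends to $\cO_\p$.

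\emph{Step 4: proof of 1.} It remains to show that $X_v(K_\p)\ne\emptyset$. By Hensel's lemma we need a $k_\p$-point of $X_{\bar v}$ at which $\cX\to V$ is smooth. If $\Delta(\bar v)\ne0$, use Lang's theorem. Otherwise $L$ is rational by Step 1. By (b) and the Lang--Weil estimate, $\Sigma^\circ(k_\p)\ne\emptyset$ once $\Nm\p$ is large.

\emph{Step 5: proof of 2.} The volume bound follows from (a) and the codimension of $Z$. Let $v\in Z'_\p-Z_\p$. After acting by $G(\cO_\p)$ we have $\bar v\in V_{\ge0}$. By (a) and (\ref{eq_dDelta}), $v_{-2}\equiv0\bmod\p^2$. Therefore $v'=\lambda(\varpi)v$ is integral, its reduction lies in $V_{\le0}$, and $v'_0=v_0$. In particular $v'\in Z_\p$.

For fixed stable $u$, this construction assigns to each coset $G(\cO_\p)g$ with $gu\in Z'_\p-Z_\p$ a coset $G(\cO_\p)g'$ with $g'u\in Z_\p$. It suffices to bound the fibres of this assignment. Given $g'$, the original coset is $G(\cO_\p)\lambda(\varpi)^{-1}g_1g'$ for some $g_1\in G(\cO_\p)$. The weights of $\lambda$ on $\frg$ are $0,\pm1$, so this coset depends only on the class of $\bar g_1$ in $G_{\le0}\backslash G$. That class is a point in the fibre of
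\[ G\times^{G_{\le0}}V_{\le0}\to V \]
over the reduction of $g'u$. The tangent space of the fibre at this point is the kernel in (c), so the point is isolated. The fibres of a fixed morphism of finite type have boundedly many isolated points.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm_integral}
Let $\p$ be any non-archimedean place, and let $c\in A(\cO_\p)$ have non-zero discriminant. For every $P\in J_c(K_\p)$, the orbit $\eta_c(P)$ meets $V(\cO_\p)$.
\end{theorem}
\begin{proof}
Let $\cD$ be the relative Hilbert scheme of length-2 subschemes of $\cC\to A$. It is proper over $A$, and $P=[D-2\infty]$ for an effective divisor $D$. So $(c,P)$ comes from a point of $\cD(\cO_\p)$.

The scheme $\cD$ is smooth over $\bbZ$, of relative dimension 10. Indeed, the locus where $D$ avoids $\infty$ is an affine-space bundle over the Hilbert scheme of two points in the plane, because $1,x,y$ span $\cO_D$. Near $D=2\infty$ it is smooth over $A$. Near $D=\infty+P'$, with $P'\neq\infty$, it is \'etale locally smooth over the affine space $\cC-\infty$.

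Over $A^s$ we have a morphism $\cD\to\cJ=[\cW/G]\to[V/G]$. We extend it in codimension 1. The locus where $D$ meets a singular point of the curve lies over $\{\disc=0\}$ and has fibres of dimension at most 1, so it has codimension at least 2. Outside it, $\cD\to A$ is smooth. Let $R$ be the local ring of $\cD$ at a codimension-1 point where $\disc$ vanishes. It follows that $R$ has residue characteristic 0, that $\disc$ is a uniformizer, and that $D-2\infty$ defines a point of $\Pic^0_{\cC/A}(R)$.

This smooth group has connected fibres, so the point is divisible by 3 over a finite \'etale extension $R'$ of $R$. Over the total fraction ring of $R'$, our object of $[V/G]$ is then isomorphic to the tautological $\gamma_c$, which is integral. By Lemma \ref{lem_rigid}, an integral extension is unique up to unique isomorphism, also after \'etale base change. It therefore descends to $R$. We obtain a morphism $\cD-\cD_0\to[V/G]$, where $\cD_0\subset\{\disc=0\}$ is closed and has codimension at least 2 in $\cD$.

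Choose a $\bbZ$-flat regular local ring $R_1$ surjecting onto $\cO_\p$. In characteristic 0 take $\cO_\p$ itself; otherwise take a power series ring in one variable over the Witt vectors of $k_\p$. Let $(R_2,\m)$ be the local ring of $\cD\times\Spec R_1$ at the closed point of our $\cO_\p$-point. It is regular and flat over $\cD$, and $\cO_\p=R_2/\mathfrak q$ for a prime $\mathfrak q$. The preimage of $\cD_0$ has codimension at least 2 and does not contain $\mathfrak q$.

If $\dim R_2>2$, prime avoidance gives an element of $\mathfrak q-\m^2$ that vanishes on no positive-dimensional component of this preimage. Divide by it and repeat. We reach a 2-dimensional regular local ring, surjecting onto $\cO_\p$, whose punctured spectrum maps to $\cD-\cD_0$ and hence to $[V/G]$.

The resulting $G$-torsor extends over the closed point, by purity for torsors under reductive groups \cite[Th\'eor\`eme 6.13]{CTS}. The section of the associated vector bundle extends by normality. Restriction gives a point of $[V/G](\cO_\p)$ with generic fibre $\eta_c(P)$. Its torsor is trivial by Lang's theorem.
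\end{proof}

\subsection{Local weights}

A \emph{local condition} at $\p$ is a set $\cU_\p$ of pairs $(c,P)$, with $c\in A(\cO_\p)$, $\disc(c)\ne0$ and $P\in J_c(K_\p)$. We require it to be stable under $U(\cO_\p)$ and under translation by $3J_c(K_\p)$, and to be of one of two types:
\begin{enumerate}
\item[(I)] all pairs with $c$ in a given open and closed subset $\Omega_\p\subset A(\cO_\p)$;
\item[(II)] a compact open subset of $\cJ(K_\p)$.
\end{enumerate}
The \emph{standard} condition is of type (I), with $\Omega_\p$ the set of minimal equations. By Lemma \ref{lem_U}, $c$ is non-minimal if and only if some $u\in U(\cO_\p)$ satisfies $a_i(uc)\in\p^i$ for all $i$. So minimality depends only on $c\bmod\p^{10}$. Put
\[ \nu_\p=\frac1{\vol U(\cO_\p)}\iint_{\cU_\p}dP\,dc,\qquad m(v)=\frac{(1_{V(\cO_\p)})^G(v)}{\vol G(\cO_\p)}. \]
Define $\phi_\p(v)=1/m(v)$ if $v\in V(\cO_\p)$ lies in $\eta_c(P)$ for some $(c,P)\in\cU_\p$, and $\phi_\p(v)=0$ otherwise.

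\begin{proposition}\label{prop_weights}
The function $\phi_\p$ takes values in $[0,1]$ and has the following properties.
\begin{enumerate}
\item The orbital integral $\phi_\p^G$ equals $\vol G(\cO_\p)$ on the orbits coming from $\cU_\p$, and 0 on the others. Moreover $\int\phi_\p=\nu_\p\vol G(\cO_\p)$.
\item There are an absolute constant $n_0$ and an integer $n_\p\geq1$, equal to 10 for the standard condition, such that $\phi_\p(v')=\phi_\p(v)$ whenever $v\in V(\cO_\p)$ is stable and $v'\equiv v\bmod\Delta(v)^{n_0}\p^{n_\p}$.
\item For almost all $\p$, the standard condition gives $\phi_\p=1$ on $V(\cO_\p)-Z'_\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{thm_stack}, the action map $G\times V^s\to V^s\times V^s$ is finite. Hence there is an absolute $n$ such that the matrix $\Delta(v)^ng$ on $V$ is integral whenever $v$ and $gv$ are. So for stable integral $v$, $m(v)$ is a positive integer, and it has the constancy property in part 2.

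To finish part 2 we treat the support. By Lemma \ref{lem_U}, $\cW$ is finite over $V^s\times A\times\bbP^8$. In type (II), the support is therefore compact. It is open because $\cW\to V^s$ is smooth, so it is defined modulo some power of $\p$.

In type (I), let $\Omega_\p$ be defined modulo $\p^{n_\p}$. Let $\overline\cW$ be the normalization of $V\times A\times\bbP^8$ in $\cW$. It is of finite type over $\bbZ$, and smooth over $V$ where $\Delta\ne0$. A point of $\cW(K_\p)$ with $v$ and $c$ integral is an $\cO_\p$-point of $\overline\cW$. On each of finitely many affine charts, a fixed power of $\Delta$ lies in the Jacobian ideal that defines the non-smooth locus over $V$. Newton's lemma, in the form of \cite[\S I]{Elk}, now gives an absolute $n_0$ with the following property: an $\cO_\p$-point above $v$ can be moved, within its class modulo $\p^{n_\p}$, to one above any $v'\equiv v\bmod\Delta(v)^{n_0}\p^{n_\p}$. So $v'$ lies in the support if $v$ does. The relation between $v$ and $v'$ is symmetric, which proves part 2.

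The first assertion of part 1 follows from Theorem \ref{thm_integral}. For the second, apply Proposition \ref{prop_mass} with $\psi=1_{A(\cO_\p)}$, noting that $\psi^U=\vol U(\cO_\p)$ on integral equations. Part 3 follows from Lemma \ref{lem_rigid} and Proposition \ref{prop_generic}(1), since an integral equation with $\ord\disc\le1$ is minimal.
\end{proof}

\section{Counting points}\label{sec_counting}

Fix local conditions $\cU_\p$, standard for almost all $\p$. Fix also a bounded semialgebraic set $\Omega_\infty\subset B(K_\infty)$ on which $\disc$ is invertible, and let $\nu_\infty$ be its volume for $\omega_A/\omega_U$. Put $\nu=\nu_\infty\prod_\p\nu_\p$.

Let $\Lambda\subset\bbA^\times$ be the diagonal $\bbR_{>0}\subset K_\infty^\times$ if $K$ is a number field. Otherwise let $\Lambda$ be generated by a uniformizer at one place. Fix an id\`ele $t_1$, and put
\[ t=t_1z^3,\qquad z\in\Lambda,\qquad Y=|z|\to\infty. \]
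Implied constants may depend on all the fixed data. We call a quantity \emph{negligible} if it is $O(Y^{84-\delta})$ for some $\delta>0$ depending only on $d$. Note that $|t|^{28}\asymp Y^{84}$.

We call a curve \emph{special} if $\Aut(C,\infty)\ne\{\pm1\}$. Special curves lie in a proper closed subset of moduli in every characteristic. A non-special framed curve has $e$ automorphisms, where $e=2$ in characteristic 2 and $e=1$ otherwise.

Let $N(t)$ count pairs $(b,\xi)$, where $b$ runs through representatives for the isomorphism classes in $\cB^s(K)$ and $0\ne\xi\in\Sel_3(J_b)$, subject to two conditions. First, $t_\infty^{-1}b\in\Omega_\infty$. Second, for each $\p$, the pair $(t_\p^{-1}b,\xi)$ is isomorphic over $K_\p$ to $c$ together with the Kummer class of $P$, for some $(c,P)\in\cU_\p$.

\begin{theorem}\label{thm_count}
The difference $N(t)-3e\nu|t|^{28}$ is negligible. So is the contribution to $N(t)$ of the special curves.
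\end{theorem}

\subsection{Counting with finitely many congruence conditions}

We first define a weight at infinity. Over $K_\infty$ every $J[3]$-torsor is trivial, and $|J(K_\infty)[3]|=9^d$. Take a compact semialgebraic neighbourhood $G_\infty$ of 1 in $G(K_\infty)$, and put
\[ \phi_\infty(v)=1_{\Omega_\infty}(\pi(v))\,\frac{|\{g\in G_\infty:g\gamma_{\pi(v)}=v\}|}{9^d\vol G_\infty}. \]
This is a finite linear combination of indicator functions of bounded semialgebraic sets. We have $\phi_\infty^G=1_{\Omega_\infty}\circ\pi$, and $\int\phi_\infty=\nu_\infty$ by Proposition \ref{prop_mass}. The function $\phi=\phi_\infty\prod\phi_\p$ is supported in a compact set $\cK=\cK_\infty\times V(\Oh)$, where $\cK_\infty$ is a ball.

Let $\beta_i$ be the root of $T$ whose root vector sends $e_i$ to $e_{i+1}$. Take these as simple roots, and let $2\rho$ be the sum of the positive roots. Put
\[ T^+=\{a\in X_*(T)\otimes\Lambda:|\beta_i(a)|\le1\text{ for all }i\},\qquad\|a\|=\max_i|\beta_i(a)|^{-1}. \]
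Reduction theory \cite{Spr} gives a measurable fundamental domain $\cF$ for $G(K)\backslash G(\bbA)$ inside a Siegel set. Each $g\in\cF$ is thus the product of an element $a=a(g)\in T^+$ and an element of a fixed compact set $G_0$, in that order. The pushforward of $dg$ to $T^+$ is $O(|2\rho(a)|\,da)$.

Fix a finite set $S$ of places, containing the archimedean places, the support of $\Lambda$ and at least one non-archimedean place. We take it large enough that for $\p\notin S$ the condition $\cU_\p$ is standard, $t_1$ is a unit, $G_0$ projects into $G(\cO_\p)$, and all statements made for almost all $\p$ hold.

Call $v\in V(K)$ \emph{irreducible} if it is stable and $\cT_v$ is non-trivial. For a function $F$ on $V(\bbA)$, put
\[ I(F)=\int_\cF\ \sum_{v\text{ irreducible}}F(v_g)\,dg,\qquad v_g=z^{-1}\tau(t_1)^{-1}g^{-1}v. \]
Unfolding expresses $I(F)$ as a sum over the irreducible $G(K)$-orbits. Each term is an adelic orbital integral divided by the order of the stabilizer. By Theorem \ref{thm_stack}, Corollary \ref{cor_orbits} and Proposition \ref{prop_weights}(1),
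\begin{equation}\label{eq_unfold}
I(\phi)=\vol G(\Oh)\sum_{(b,\xi)}\frac1{|\Aut b|\,|J_b(K)[3]|},\qquad\int_{V(\bbA)}\phi=\nu\vol G(\Oh),
\end{equation}
where the sum is over the pairs counted by $N(t)$.

We choose $\kappa>0$ small in terms of $d$, and then $\kappa'>0$ small in terms of $\kappa$. Put $Q=Y^\kappa$ and $\cF_0=\{g\in\cF:\|a(g)\|\le Y^{\kappa'}\}$. Then $\vol(\cF-\cF_0)\ll Y^{-\kappa'}$.

\begin{lemma}\label{lem_cusp}
The contribution of $\cF-\cF_0$ to $I(1_\cK)$ is negligible.
\end{lemma}
\begin{proof}
Let $M$ be a non-empty set of weights of $V$ that is closed upwards for the order defined by the $\beta_i$. Let $V(M)$ be the subspace on which the coordinates in $M$ vanish. By \cite[Theorem 6.2]{RT}, one of the following holds.
\begin{enumerate}
\item[(i)] Every stable element of $V(M)(\bbQ)$ is $G(\bbQ)$-conjugate into the Kostant section.
\item[(ii)] There are reals $\theta_\alpha\ge0$, for the weights $\alpha\notin M$, such that $\sum\theta_\alpha<|M|$ and
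\[ \chi=2\rho-\sum_{\alpha\in M}\alpha+\sum_{\alpha\notin M}\theta_\alpha\alpha \]
has positive coefficient at every $\beta_i$.
\end{enumerate}
We claim that in case (i), $V(M)(K)$ has no irreducible element. The eight monomials of $\gamma_0$ are the simple root vectors of $E_8$ used in \cite[\S6.1]{RT}, and $\gamma_c-\gamma_0$ is a sum of negative root vectors. By the usual reduction to Kostant's slice, one root height at a time, $\gamma_c$ is $G(\bbQ)$-conjugate into the Kostant section for each $c\in A(\bbQ)$. That section meets each stable geometric orbit once. Thus (i) says that $\cT_v(\bbQ)\ne\emptyset$ for all stable $v\in V(M)(\bbQ)$.

If the $\bbZ$-scheme $V(M)\cap V^s$ is empty there is nothing to prove. Otherwise, Hilbert's irreducibility theorem gives a section of $\cT$ over its generic point. The scheme is normal and $\cT$ is finite over it, so the section extends everywhere. This proves the claim in every characteristic.

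If $v_g\in\cK$, then the coordinate $v_\alpha\in K$ lies in $z\alpha(a)$ times a fixed compact subset of $\bbA$. So there is a constant $\epsilon_0>0$ such that $v_\alpha=0$ if $Y|\alpha(a)|<\epsilon_0$, while otherwise $v_\alpha$ has $O(Y|\alpha(a)|)$ possible values. The set $M(a)$ of weights of the first kind is closed upwards.

The weights of $V$ sum to zero. Where $M(a)$ is empty there are therefore $O(Y^{84})$ points, and the contribution is $O(Y^{84-\kappa'})$. Where $M(a)=M$ satisfies (ii), we multiply the bound by $\prod_{\alpha\notin M}(Y|\alpha(a)|)^{\theta_\alpha}\gg1$. The contribution is then
\[ \ll Y^{84-|M|+\sum\theta_\alpha}\int_{T^+}|\chi(a)|\,da, \]
and the integral converges. There are finitely many $M$.
\end{proof}

\begin{lemma}\label{lem_lattice}
Let $F=F_\infty F'$, where $F_\infty$ is $\phi_\infty$ or $1_{\cK_\infty}$. Suppose that $|F'|\le1$, and that $F'$ is supported on $V(\Oh)$ and periodic modulo an effective divisor $\m$ with $\Nm\m\ll Q^{O(1)}$, the exponent being absolute. Then, for $g\in\cF_0$,
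\[ \sum_{v\in V(K)}F(v_g)=|t|^{28}\int_{V(\bbA)}F+O(Y^{84-1/(2d)}). \]
\end{lemma}
\begin{proof}
For a number field, split the sum into $O((\Nm\m)^{O(1)})$ cosets of a scalar multiple of a fixed lattice in $V(K_\infty)=\bbR^{84d}$. We must count the points of each coset in semialgebraic regions of bounded complexity and of diameter $O(Y^{1/d}\|a\|^{O(1)})$. Davenport's lemma \cite{Dav} gives a total error $O(Y^{84-1/d}(\|a\|\Nm\m)^{O(1)})$. For a function field, the Riemann--Roch theorem gives the formula with no error once $Y\gg(\|a\|\Nm\m)^{O(1)}$. In both cases it suffices to take $\kappa$ and $\kappa'$ small.
\end{proof}

We will add at most $O(Q^2)$ of these errors at a time, so their total is negligible.

\begin{lemma}\label{lem_thin}
Call $v\in V(K)$ \emph{exceptional} if it is not irreducible, or its curve is special, or its Jacobian has a $K$-point of order 3. Uniformly for $g\in\cF_0$, the number of exceptional $v$ with $v_g\in\cK$ is negligible.
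\end{lemma}
\begin{proof}
The points that are not stable, or have a special curve, lie on a fixed hypersurface. They number $O(Y^{83+O(\kappa')})$.

For the others, let $V'=V^s$ in characteristic not 3, and let $V'$ be the dense open locus with ordinary Jacobian in characteristic 3. Dividing $\cT$ by the identity component of $\cJ[3]$ gives a $\Gh$-equivariant finite \'etale cover of $V'$. Its geometric fibres are affine spaces over $\bbF_3$, of dimension 4 or 2.

The connected group $\Gh$ preserves each geometric component of the cover of affine frames. Hence the geometric monodromy group contains the image of the stabilizer of a point. By Theorem \ref{thm_stack}, it contains a non-zero translation and an element with linear part $-1$.

Let $\cP$ be the set of $\p\notin S$ with $\Nm\p\le Q$ that split completely in a fixed finite separable extension over which those components are defined. Then $|\cP|\gg Q^{1/2}$. Fix one of our two monodromy elements. By the Chebotarev theorem over finite fields, for $\p\in\cP$ it is the Frobenius class on a subset $E_\p\subset V'(k_\p)$ whose density in $V(k_\p)$ is $r_\p\gg1$.

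For the translation, no $v$ with $\cT_v(K)\ne\emptyset$ has $v_g$ reducing into $E_\p$. For the other element, no $v$ with $J(K)[3]\ne0$ does. Here we use that reduction is injective on $J(K_\p)[3]$; in characteristic 3 this follows from ordinary reduction. In either case Lemma \ref{lem_lattice} gives
\[ \sum_{v_g\in\cK}\Big(\sum_{\p\in\cP}(1_{E_\p}(v_g)-r_\p)\Big)^2\ll|\cP|\,Y^{84}+|\cP|^2\,Y^{84-1/(2d)}. \]
Each $v$ that avoids every $E_\p$ contributes $\gg|\cP|^2$ to the left side. So the number of such $v$ is negligible.
\end{proof}

\subsection{Counting with infinitely many congruence conditions}

For $u\in V(\Oh)$, put
\[ D(u)=\sum_\p\ord_\p\Delta(u)\cdot\p, \]
the sum being over those $\p$ with $\p\in S$ or $u_\p\in Z'_\p$. If $v$ is stable and $v_g\in\cK$, the product formula shows that the divisor of $\Delta(v_g)$ has norm $O(Y^{120})$. Hence so does $D(v_g)$.

For an effective divisor $D$, let $\mu(D)$ be the proportion of $u\in V(\Oh)$ with $D(u)\ge D$. This condition is periodic modulo $2D$, and $\mu$ is multiplicative. As $\Delta$ is primitive, $\mu(n\p)\ll\Nm\p^{-n\sigma_0}$ with $\sigma_0=1/(84\cdot120)$. (Factor a polynomial in one variable, then induct on the number of variables.) Also $\mu(n\p)\ll\Nm\p^{-2}$ for $n\ge1$, by Proposition \ref{prop_generic}. Together these give $\mu(n\p)\ll\Nm\p^{-3/2-n\sigma_0/4}$. With $\sigma=\sigma_0/8$, the Euler product $\sum_D\mu(D)(\Nm D)^\sigma$ therefore converges, and
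\begin{equation}\label{eq_rankin}
\sum_{\Nm D>Q}\mu(D)\ll Q^{-\sigma}.
\end{equation}

\begin{lemma}\label{lem_tail}
Let $\cK'=\{u\in\cK:\Nm D(u)>Q\}$. Then $I(1_{\cK'})$ is negligible.
\end{lemma}
\begin{proof}
Suppose first that every place in $D(u)$ has norm at most $Q$. Then $D(u)\ge D$ for some $D$ with $Q<\Nm D\le Q^2$. There are $O(Q^2)$ such $D$. By Lemmas \ref{lem_cusp} and \ref{lem_lattice} and (\ref{eq_rankin}), these $u$ contribute negligibly.

Otherwise $u_\p\in Z'_\p$ for some $\p\notin S$ with $\Nm\p>Q$. By unfolding and Proposition \ref{prop_generic}(2), the contribution is
\[ \ll\sum_{\Nm\p>Q}I(1_\cK1_{Z_\p})\ll(\log Y)\,I(1_{\cK''}), \]
where $\cK''$ is the set of $u\in\cK$ with $u_\p\in Z_\p$ for some such $\p$. By Lemma \ref{lem_cusp} it remains to count the $v$ with $v_g\in\cK''$, for $g\in\cF_0$.

After a linear change of coordinates over $K$, the ideal of $Z$ contains a polynomial $F_1$ monic in $x_{84}$ and a non-zero polynomial $F_2$ in $x_1,\dots,x_{83}$. We may assume that these data have good reduction outside $S$. Each coordinate of $v$ lies in an adelic box of volume $O(Y_1)$, where $Y_1=Y^{1+O(\kappa')}$.

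There are $O(Y_1^{83})$ points with $F_2=0$. For each other choice of $x_1,\dots,x_{83}$, there are $O(\log Y)$ places $\p\notin S$ dividing $F_2$. For each such place of norm greater than $Q$, there are $O(Y_1/Q)$ values of $x_{84}$ with $F_1\equiv0\bmod\p$. The total is $O(Y_1^{84}Q^{-1}\log Y)$, which is negligible because $\kappa'$ is small compared with $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
For $D=\sum j_\p\p\ge0$, define a function on $V(\Oh)$, extended by zero, by
\[ \chi_D=\prod_{\p\in S}\phi_\p\,1_{\ord_\p\Delta=j_\p}\prod_{\p\notin S,\ j_\p>0}(\phi_\p-1)\,1_{\ord_\p\Delta=j_\p}. \]
By Proposition \ref{prop_weights}, $|\chi_D|\le1$, and $\chi_D(u)=0$ unless $D\le D(u)$. By the same proposition, $\chi_D$ is periodic modulo a divisor of norm $O((\Nm D)^{n_0+10})$.

At a point $v_g$ we have $\phi=\phi_\infty\sum_D\chi_D$. All terms vanish if $v$ is not stable. Otherwise the divisor bound shows that $O_\epsilon(Y^\epsilon)$ of them are non-zero. So the truncation $\phi_Q=\phi_\infty\sum_{\Nm D\le Q}\chi_D$ satisfies, at these points,
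\[ |\phi_Q|\ll_\epsilon Y^\epsilon1_\cK,\qquad|\phi-\phi_Q|\ll_\epsilon Y^\epsilon1_{\cK'}. \]
By Lemma \ref{lem_tail} we may replace $I(\phi)$ by $I(\phi_Q)$. By Lemma \ref{lem_cusp} we may restrict the integral to $\cF_0$. By Lemma \ref{lem_thin} we may then extend the sum to all of $V(K)$. Each change is negligible.

Lemma \ref{lem_lattice} evaluates the result as $\vol(\cF_0)|t|^{28}\int\phi_Q$, with negligible error. We have $\int\phi_Q=\int\phi+O(Q^{-\sigma})$ by (\ref{eq_rankin}), and $\vol(\cF_0)=3+O(Y^{-\kappa'})$ by (\ref{eq_tamagawa}). Thus (\ref{eq_unfold}) shows that
\[ \sum_{(b,\xi)}\frac1{|\Aut b|\,|J_b(K)[3]|}-3\nu|t|^{28} \]
is negligible. By Lemmas \ref{lem_cusp} and \ref{lem_thin}, the terms with $b$ special or $J_b(K)[3]\ne0$ have negligible sum. Their denominators are bounded, so their number is negligible too. Every other term equals $1/e$.
\end{proof}

\section{The main theorems}\label{sec_main}

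\subsection{The average size of the Selmer group}

We first count the curves themselves.

\begin{proposition}\label{prop_curves}
Suppose that all local conditions are of type (I). The number of classes $b\in\cB^s(K)$ such that $t^{-1}b$ has an equation in $\Omega_\infty$, and in every $\Omega_\p$, is $e\nu|t|^{28}+O(|t|^{28-1/d})$. The special curves contribute $O(|t|^{28-1/d})$.
\end{proposition}
\begin{proof}
First replace $\Omega_\p$ by $A(\cO_\p)$ for $\p\notin S$. We prove the estimate in this case uniformly for all id\`eles $t$. For small $|t|$ there are no curves, by the product formula. For a number field, $t$ lies in a compact set modulo $K^\times\Lambda$, and we apply Davenport's lemma in $B(K_\infty)$.

For a function field and large $|t|$, Riemann--Roch gives $U(\bbA)=U(K)\,tU(\Oh)t^{-1}$. Our groupoid of framed curves is then the quotient of the set $A^s(K)\cap t\prod\Omega_\p$ by the group $U(K)\cap tU(\Oh)t^{-1}$. By Riemann--Roch again, these have $|t|^{39}\prod\vol\Omega_\p+O(|t|^{38})$ and $|t|^{11}\vol U(\Oh)$ elements. For both kinds of field, the special equations lie on a hypersurface and are absorbed in the error.

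Finally, $t^{-1}b$ is integral and non-minimal at $\p$ exactly when $(\varpi_\p t)^{-1}b$ is integral there. Such equations have relative measure $\Nm\p^{-28}$. M\"obius inversion over square-free divisors prime to $S$ gives the result, since $\sum_D(\Nm D)^{-28+1/d}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $K$ is a function field with constant field $\bbF_q$, and take the standard conditions everywhere. For a framed curve $b$ there is an id\`ele $t$, unique modulo $\Oh^\times$, such that $t^{-1}b$ is everywhere minimal. Its class in $K^\times\backslash\bbA^\times/\Oh^\times$ depends only on $(C,\infty)$, and $\Ht(C,\infty)=|t|^{40}$. All classes are represented by id\`eles $t_1z^3$ with $t_1$ in a finite set.

For fixed $t$, each non-special curve in the class of $t$ comes from exactly $e(q-1)/2$ framed curves. By Theorem \ref{thm_count} and Proposition \ref{prop_curves}, the class contains $\frac{2\nu}{q-1}|t|^{28}$ curves and $\frac{6\nu}{q-1}|t|^{28}$ non-zero Selmer elements, up to negligible errors. Here $\nu>0$. Summing over $|t|^{40}<X$ proves the theorem in this case.

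Suppose now that $K$ is a number field. Let $\Omega_\p$ consist of the integral equations that are $U(K_\p)$-equivalent to a short integral equation which is minimal among short ones. This is a condition of type (I), and it is standard for $\p\nmid10$. Let $t_1$ run over finite id\`eles representing the ideal classes. Each curve has a short equation $b$ with $\mathfrak a=(t_1)$ for exactly one $t_1$. These equations form one $\cO_K^\times$-orbit, with stabilizer $\{\pm1\}$ if the curve is not special.

Put $h_w(b)=\max_i|a_i|_w^{1/i}$. Let $\Gamma$ be the set of smooth $b\in B(K_\infty)$ for which the ratios of the numbers $h_w(b)^{1/[K_w:\bbR]}$ are bounded by a large constant. It is semialgebraic and stable under $\Lambda$. By Dirichlet's unit theorem it meets every $\cO_K^\times$-orbit of smooth equations, and only finitely many units carry some point of $\Gamma$ into $\Gamma$.

So $\{b\in\Gamma:\prod h_w(b)<1\}$ is a finite disjoint union of bounded semialgebraic sets $\Omega_{\infty,n}$, where exactly $n$ units carry each $b\in\Omega_{\infty,n}$ into $\Gamma$. Choose $z$ with $|t|^{40}=X$. If we sum over $t_1$ and $n$ with weights $2/n$, every non-special member of $\Family(X)$ is counted once. Theorem \ref{thm_count} and Proposition \ref{prop_curves} again give main terms of order $X^{7/10}$ in the ratio $3:1$, with power-saving errors. Adding the zero Selmer element gives 4.
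\end{proof}

\begin{remark}\label{rmk_general}
The proof is unchanged if finitely many $\Omega_\p$ are replaced by non-empty $U(\cO_\p)$-stable open and closed subsets. With conditions of type (II), Theorem \ref{thm_count} says that the non-zero Selmer elements are equidistributed in the groups $J(K_\p)/3J(K_\p)$, jointly at any finite set of places.
\end{remark}

\subsection{Rational points in characteristic 3}

From now on $K$ has characteristic 3. We use short equations $y^2=f_b(x)$, write $B^s\subset B_{\bbF_3}$ for the locus of smooth curves, and identify $C$ with $\Theta\subset J$. The Selmer group cannot detect points of $C(K)\cap3J(K)$, so we treat these first.

\begin{lemma}\label{lem_differential}
There is a non-zero polynomial $R(x;b,b')$ over $\bbF_3$, homogeneous when $x$ has weight 2 and $a_i,a_i'$ have weight $i$, with the following property. If $\partial$ is a derivation of $K$, $b\in B^s(K)$ and $(x,y)\in C_b(K)\cap3J_b(K)$, then $R(x;b,\partial b)=0$.
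\end{lemma}
\begin{proof}
We include the Hasse invariant as a factor of $R$, and work over the ordinary locus $B^\circ$. Let $\cJ'$ be the pullback of $\cJ$ along the Frobenius of $B^\circ$. Multiplication by 3 is the relative Frobenius $\mathsf F:\cJ\to\cJ'$ followed by an \'etale isogeny $\mathsf V:\cJ'\to\cJ$. Put $\cC'=\mathsf V^{-1}(\cC)$. Its geometric fibres $C'$ are \'etale Galois covers of $C$. They are connected, being ample divisors on a surface.

Frobenius has zero differential. So each tangent vector $b'$ to $B^\circ$ has a canonical lift $(0,b')$ at every point of the corresponding fibre of $\cJ'$. For $P\in J_b(K)$, the derivative of $\mathsf F(P)$ along $\partial$ is $(0,\partial b)$. If $3P\in C_b(K)$, this vector is tangent to $\cC'$.

The condition that $(0,b')$ be tangent to $\cC'$ defines a closed $\bbG_m$-stable subset of $\cC'\times_{B^\circ}TB^\circ$. Suppose that it contains the whole fibre $C'$ over $(b,b')$. Then the Kodaira--Spencer class of $b'$ in $H^1(C,T_C)$ pulls back to zero on $C'$. This pullback is injective, by the Hochschild--Serre sequence and $H^0(C',T_{C'})=0$. But the class is non-zero for general $(b,b')$, because $B^s$ is smooth over the moduli stack of genus-2 curves.

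Our closed subset is therefore generically finite over $TB^\circ$. The image of its affine part in $(x,b,b')$-space is $\bbG_m$-stable and not dense, so a non-zero homogeneous polynomial vanishes on it.
\end{proof}

\begin{proposition}\label{prop_divisible}
The curves with $C(K)\cap3J(K)\ne\{\infty\}$ have density 0.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_curves}, congruence conditions at finitely many places are asymptotically independent. So a property has density 0 if, at each of infinitely many places, it is excluded by congruence classes of density $\gg1$. This disposes of points with $y=0$, since a proportion $\gg1$ of the polynomials $f_b$ over $k_\p$ have no root.

For points with $y\ne0$, we may remove from $R$ all factors equal to the irreducible polynomial $f_b(x)$. Adjoin to $\bbF_3(b,b')$ the roots $x_j$ of $R$, and square roots of the non-zero elements $f_b(x_j)$. Apply the Lang--Weil estimate to a model of this field. For all large powers $q$ of some $q_0$, we find $\gg q^8$ pairs $(b,b')\in\bbF_q^8$ with these properties: the leading coefficient of $R$ is non-zero, all roots of $R$ lie in $\bbF_q$, and $f_b$ takes non-zero square values at them.

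Multiply $a_i$ and $a_i'$ by $u^{i/2}$, where $u$ is a non-square. This multiplies the roots by $u$ and the values by $u^5$. We obtain $\gg q^8$ pairs for which all the values are non-squares.

Fix a non-zero derivation $\partial$ of $K$. For almost all $\p$, the map $a\mapsto(a,\partial a)$ induces a bijection $\cO_\p/\p^2\to k_\p^2$. So at infinitely many $\p$, the pairs just found give classes $b\bmod\p^2$ of density $\gg1$. In these classes, any root $x\in K$ of $R(x;b,\partial b)$ is $\p$-integral, and $f_b(x)$ is not a square. Lemma \ref{lem_differential} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_points}]
Fix a place $\p$, and put $k=K_\p$ and $q=\Nm\p$. For any odd genus-2 curve over $k$, the set $C(k)+3J(k)$ has measure zero in $J(k)$. To see this, let $J_n\subset J(k)$ be the standard filtration of the formal group of the N\'eron model, so that $[J(k):J_n]\asymp q^{2n}$. Multiplication by 3 is given by power series in the cubes of the coordinates, so $3J_n\subset J_{3n}$. Hence $3J(k)$ meets $O(q^{2n})$ cosets of $J_{3n}$. The compact 1-dimensional manifold $C(k)$ meets $O(q^{3n})$ of them. Their sum meets $O(q^{5n})$ cosets, out of a total $\asymp q^{6n}$.

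Fix $\epsilon>0$. Let $\Omega'$ be the set of minimal equations at $\p$ with $\ord\disc\le n$. For large $n$, the curves whose minimal equations lie outside $\Omega'$ have density less than $\epsilon$, by Proposition \ref{prop_curves}.

The space of pairs $(c,P)$ with $c\in\Omega'$ and $P\in J_c(k)$ is compact. The pairs with $P\in C_c(k)+3J_c(k)$ form a compact subset $E$ of measure zero, stable under $U(\cO_\p)$ and under translation by $3J_c(k)$. Choose a compact open neighbourhood of $E$ of measure less than $\epsilon$. The saturation of its complement under these two operations is compact and disjoint from $E$. It is also open, because $(P,P')\mapsto P+3P'$ is a smooth morphism. The complement of this saturation is thus a local condition $\cU_\p\supset E$ of type (II), of measure less than $\epsilon$.

Suppose that a curve has a minimal equation in $\Omega'$ and a rational point outside $3J(K)$. The class of that point is a non-zero Selmer element satisfying $\cU_\p$. Apply Theorem \ref{thm_count}, with the standard conditions at the other places. It shows that such curves have upper density $O(\epsilon)$, with a constant independent of $\epsilon$. Letting $\epsilon\to0$ and using Proposition \ref{prop_divisible} proves the theorem.
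\end{proof}

\end{document}
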